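# A short proof of the Maejima–Sato theorem on limits of nested classes of infinitely divisible laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maejima and Sato proved that the nested subclasses of the Jurek, Goldie–Steutel–Bondesson, selfdecomposable, Thorin and generalized type $G$ classes all decrease to the closure of the class of stable laws. We prove the five equalities at once. We introduce one cone of Lévy measures, show in a few lines that its extreme rays are stable, and apply the Krein–Milman theorem. No earlier result on any of the five limit classes is assumed.

## 1. The theorem

Fix $d\ge1$, and let $I$ be the class of infinitely divisible laws on $\mathbb R^d$. Let $\overline S$ be the smallest class that contains the stable laws and is closed under convolution and weak convergence.

A *kernel* is a nonincreasing function $p:(0,\infty)\to[0,\infty)$ such that
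$$\sup_{t>0}\,t\,p(t)<\infty,\qquad 0<\int_0^\infty t^2p(t)\,dt<\infty .$$
Put $s_0=\int_0^\infty p(t)\,dt\le\infty$, and define $f$ on $(0,s_0)$ by $s=\int_{f(s)}^\infty p(t)\,dt$. For $\mu\in I$, let $X^{(\mu)}$ be a Lévy process with law $\mu$ at time $1$, and set
$$\Lambda\mu=\mathcal L\Big(\int_0^{s_0}f(s)\,dX^{(\mu)}_s\Big).$$
If $s_0=\infty$, the integral is a limit in probability, and $\Lambda\mu$ is defined when this limit exists. The iterate $\Lambda^n$ is taken on its natural domain.

**Theorem.** *For every kernel,*
$$\bigcap_{n\ge1}\operatorname{Ran}\Lambda^n=\overline S .$$
*In particular, $U_\infty=B_\infty=L_\infty=T_\infty=G_\infty=\overline S$.*

These five classes are defined in [3] as the intersections of the ranges of the iterates of the following mappings.

| class | mapping | $p(t)$ | domain of the $n$-th iterate |
|---|---|---|---|
| $U_\infty$ | $\mathcal U$ | $1_{(0,1)}(t)$ | $I$ |
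| $B_\infty$ | $\Upsilon$ | $e^{-t}$ | $I$ |
| $L_\infty$ | $\Phi$ | $t^{-1}1_{(0,1)}(t)$ | $I_{\log^n}$ |
| $T_\infty$ | $\Psi$ | $t^{-1}e^{-t}$ | $I_{\log^n}$ |
| $G_\infty$ | $\mathcal G$ | $e^{-t^2}$ | $I$ |

Here $I_{\log^n}=\{\mu\in I:\int(\log^+|x|)^n\mu(dx)<\infty\}$. The last column is verified in Section 4. In the first row $f(s)=1-s$, which gives the same law as the usual integrand $s$.

The Theorem thus contains the main result of [3] (Theorem 2.11 in the arXiv version). It also contains the general limit formula of Theorem 3.4(5) there, since $tp(t)\le\int_0^tp$ is bounded when $p$ is nonincreasing and integrable.

### Previous proofs

Urbanik [11] for $d=1$, and Sato [7] in general, proved $L_\infty=\overline S$ and represented the Lévy measures of this class. Jurek [1] proved $U_\infty=L_\infty$ by repeatedly differentiating radial tails and applying Bernstein's theorem.

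Maejima and Sato [3] build on both results, and reprove Jurek's using polar decompositions. For one inclusion they compare $\Lambda^n$ with $\mathcal U^n$. For the other they prove that the ranges are weakly closed, by continuity and precompactness estimates. They treat $T_\infty$ separately, through $\Psi=\Upsilon\Phi=\Phi\Upsilon$.

Maejima and Ueda [4] and Sato [10] treated further kernels. Sato's argument is the shortest earlier one that I know. It replaces closedness of the ranges by an explicit inversion on $L_\infty$. It still relies on the Urbanik–Sato theorem, and on [9] for radial descriptions of the ranges and for the limit class of a comparison mapping of Jurek's type. A recent preprint of Zhao [12] announces the limits for other kernels asked about in [10]. I have seen only the summary of those results, not their proofs.

### What is new

The contribution is the proof. Both sides of the Theorem are identified with a single cone of measures on $\mathbb R^d\setminus\{0\}$, which is closed by its very definition. The theorems of Urbanik–Sato and Jurek become special cases instead of inputs. The proof needs no polar decomposition, differentiation, Bernstein theorem or closedness of ranges, and it treats all five classes in the same way.

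The ingredients have precedents. The difference operator $\Delta_c$ below comes from Jurek's factorization of $s$-selfdecomposable laws [1, Proposition 1]. The splitting in Step 3 is modelled on Choquet's proof of Bernstein's theorem [5, Section 2]. Extreme points were used for subclasses of the selfdecomposable laws by Urbanik [11] and by Kumar and Schreiber [2]. The division by a moment of $p$ in Step 5 follows [1] and [10].

## 2. Notation and standard facts

Let $E=\mathbb R^d\setminus\{0\}$, and put
$$w(x)=\frac{|x|^2}{1+|x|^2},\qquad h(x)=\frac{x}{1+|x|^2},\qquad g(z,x)=e^{i\langle z,x\rangle}-1-i\langle z,h(x)\rangle .$$
For each $z$, the function $g(z,\cdot)/w$ is bounded and continuous on $E$. A *Lévy measure* is a positive measure $\nu$ on $E$ with $\|\nu\|:=\int w\,d\nu<\infty$. The law $\mu\in I$ with triplet $(A,\nu,\gamma)$ has characteristic function $e^{C_\mu}$, where
$$C_\mu(z)=-\tfrac12\langle z,Az\rangle+i\langle\gamma,z\rangle+\int g(z,x)\,\nu(dx).$$

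We regard Lévy measures and their differences as linear functionals on $C_c(E)$. The *vague* topology is that of pointwise convergence of these functionals.

For $t>0$, let $D_t\nu$ be the image of $\nu$ under $x\mapsto tx$. The operators $D_t$ commute and are vaguely continuous. Moreover,
$$(1\wedge t^2)\|\nu\|\le\|D_t\nu\|\le(1\vee t^2)\|\nu\|. \tag{1}$$
A nonzero Lévy measure $\sigma$ is *homogeneous of index $\alpha$* if $D_t\sigma=t^\alpha\sigma$ for all $t>0$. Integrating $w(x)<w(2x)<4w(x)$ against $\sigma$ shows that then $0<\alpha<2$.

We use three textbook facts.

* **(A)** The class $I$ is weakly closed. Weak convergence in $I$ implies vague convergence of the Lévy measures on $E$ [8, Lemma 7.8 and Theorem 8.7].
* **(B)** The law with triplet $(A,\nu,\gamma)$ is stable if and only if either $\nu=0$, or $A=0$ and $\nu$ is homogeneous [8, Theorems 14.1 and 14.3].
* **(C)** (Krein–Milman.) A compact convex subset of a Hausdorff locally convex space is the closed convex hull of its extreme points.

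Given a kernel $p$, define
$$K\nu=\int_0^\infty D_t\nu\;p(t)\,dt,\qquad m(\alpha)=\int_0^\infty t^\alpha p(t)\,dt,\qquad \kappa=\int_0^\infty(1\wedge t^2)\,p(t)\,dt>0 .$$
By (1) and the assumptions on $p$,
$$\|K\nu\|\ge\kappa\|\nu\|,\qquad\text{and}\qquad \kappa\le m(\alpha)<\infty\quad\text{for }0<\alpha\le2. \tag{2}$$

The next lemma is the usual formula for the triplet of a stochastic integral. For completeness it is proved in Section 4.

**Lemma.** *Let $\mu$ have triplet $(A,\nu,\gamma)$. Then $\Lambda\mu$ is defined if and only if $\|K\nu\|<\infty$. In that case its triplet is*
$$\big(m(2)A,\;K\nu,\;m(1)\gamma+b(\nu)\big), \tag{3}$$
*where $b(\nu)\in\mathbb R^d$ does not depend on $A$ or $\gamma$.*

For $n\ge0$, let $\mathcal R_n$ be the set of Lévy measures of the form $K^n\rho$, with $\rho$ a Lévy measure. By (2), the intermediate measures $K^j\rho$, $j\le n$, are then Lévy measures too. Since $m(1),m(2)>0$, the first and third entries of (3) can be prescribed freely by choosing $A$ and $\gamma$. Hence
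$$\mu\in\operatorname{Ran}\Lambda^n\iff\text{the Lévy measure of }\mu\text{ lies in }\mathcal R_n. \tag{4}$$

## 3. Proof of the Theorem

For $0<c<1$ put $\Delta_c\nu=\nu-cD_c\nu$, and define
$$\mathcal C=\big\{\text{Lévy measures }\nu:\ \Delta_{c_1}\cdots\Delta_{c_n}\nu\ge0\ \text{ for all }n\ge1\text{ and }c_1,\dots,c_n\in(0,1)\big\}.$$
This is a convex cone, and it is vaguely closed within the set of Lévy measures. Every $D_t$ and every $\Delta_c$ maps it into itself. Let $I_{\mathcal C}$ be the class of laws in $I$ whose Lévy measure lies in $\mathcal C$. We show that both sides of the Theorem equal $I_{\mathcal C}$.

### Step 1. $\bigcap_n\operatorname{Ran}\Lambda^n\subset I_{\mathcal C}$.

Let $\nu=K^n\rho\in\mathcal R_n$ with $n\ge1$. A change of variable gives $cD_cK\rho=\int_0^\infty D_t\rho\;p(t/c)\,dt$. Since $p$ is nonincreasing,
$$K\rho=cD_cK\rho+\rho',\qquad\text{where}\quad \rho'=\int_0^\infty D_t\rho\;\big(p(t)-p(t/c)\big)\,dt\ge0 .$$
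Here $\rho'\le K\rho$ is a Lévy measure. Applying $K^{n-1}$, which commutes with $D_c$, gives $\Delta_c\nu=K^{n-1}\rho'$.

Thus $\Delta_c\mathcal R_n\subset\mathcal R_{n-1}$. Any product of $n$ such differences therefore maps $\mathcal R_n$ to positive measures, and so $\bigcap_n\mathcal R_n\subset\mathcal C$. Now use (4).

### Step 2. $\overline S\subset I_{\mathcal C}$.

If $\sigma$ is homogeneous of index $\alpha$, then $\Delta_c\sigma=(1-c^{1+\alpha})\sigma$, so $\sigma\in\mathcal C$. By (B), $I_{\mathcal C}$ contains the stable laws. It is closed under convolution because $\mathcal C$ is a convex cone, and under weak convergence by (A).

### Step 3. The extreme rays of $\mathcal C$ are homogeneous.

Let $Q=\{\nu\in\mathcal C:\|\nu\|\le1\}$. The map $\nu\mapsto w\nu$ identifies $Q$ with a vaguely closed convex set of subprobability measures on $E$. So $Q$ is compact and metrizable.

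Let $\sigma\ne0$ be an extreme point of $Q$. Then $\|\sigma\|=1$, since $\sigma$ lies on the segment from $0$ to $\sigma/\|\sigma\|$. For $0<c<1$, write
$$\sigma=cD_c\sigma+\Delta_c\sigma .$$
Both summands lie in $\mathcal C$. Their norms add up to $1$, and by (1) the first norm lies in $(0,c]$. So $\sigma$ is a proper convex combination of the two normalized summands, and extremality forces
$$D_c\sigma=\|D_c\sigma\|\,\sigma .$$
Applying $D_{1/c}$ extends this identity to all $c>0$. The positive function $t\mapsto\|D_t\sigma\|$ is therefore multiplicative. It is also monotone, so it equals $t^\alpha$ for some $\alpha$. Thus $\sigma$ is homogeneous.

It follows that every extreme point of $Q$, including $0$, is the second coordinate of a point of the compact metrizable set
$$H=\big\{(\alpha,\sigma)\in[0,2]\times Q:\ D_t\sigma=t^\alpha\sigma\text{ for all }t>0\big\}.$$

Now fix $\mu\in I_{\mathcal C}$, with triplet $(A,\nu,\gamma)$. Apply (C) to the point $\nu/\|\nu\|$ of $Q$. It gives finitely supported positive measures $P_k$ on $H$, each of total mass $\|\nu\|$, such that
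$$\nu_k:=\int_H\sigma\;P_k(d\alpha,d\sigma)\longrightarrow\nu\quad\text{vaguely}. \tag{5}$$
(If $\nu=0$, take $P_k=0$.) Both remaining inclusions follow from (5).

### Step 4. $\mu\in\overline S$.

By (B), the law $\mu_k$ with triplet $(A,\nu_k,\gamma)$ is a finite convolution of stable laws.

The finite measures $w\nu_k$ converge vaguely to $w\nu$, and their total masses are at most $\|\nu\|$, the mass of the limit. Hence no mass escapes, and they converge against every bounded continuous function on $E$. Taking the function $g(z,\cdot)/w$ gives $C_{\mu_k}(z)\to C_\mu(z)$ for every $z$. So $\mu_k\to\mu$ weakly, and $\mu\in\overline S$.

### Step 5. $\mu\in\operatorname{Ran}\Lambda^n$ for every $n$.

Since $H$ is compact, a subsequence of $(P_k)$ converges weakly to a measure $P$ of mass $\|\nu\|$. For $\varphi\in C_c(E)$, the function $(\alpha,\sigma)\mapsto\int\varphi\,d\sigma$ is continuous on $H$. So (5) gives
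$$\nu=\int_H\sigma\;P(d\alpha,d\sigma).$$
Points of $H$ with $\alpha=0$ have $\sigma=0$ and contribute nothing. At all other points, $K\sigma=m(\alpha)\sigma$. Put
$$\rho=\int_{H\cap\{\alpha>0\}}m(\alpha)^{-n}\,\sigma\;P(d\alpha,d\sigma).$$
Then $\|\rho\|\le\kappa^{-n}\|\nu\|$ by (2), and $K^n\rho=\nu$ by Tonelli's theorem. So $\nu\in\mathcal R_n$, and (4) gives $\mu\in\operatorname{Ran}\Lambda^n$.

Steps 1 and 5 show that $\bigcap_n\operatorname{Ran}\Lambda^n=I_{\mathcal C}$. Steps 2 and 4 show that $I_{\mathcal C}=\overline S$. $\qquad\blacksquare$

## 4. The triplet formula and the domains

This section checks the two known facts about the definitions that were stated above.

**Proof of the Lemma.** If $T<\infty$ and $f\in L^2(0,T)$, then $\int_0^Tf\,dX^{(\mu)}$ exists and has cumulant function $\int_0^TC_\mu(f(s)z)\,ds$ [6, Section 2]. Let $Y_\varepsilon$ be this integral for $T=\int_\varepsilon^\infty p(t)\,dt$. The substitution $t=f(s)$ shows that $\int_0^Tf^2\le m(2)$, and that $Y_\varepsilon$ has cumulant function $\int_\varepsilon^\infty C_\mu(tz)\,p(t)\,dt$. The integral defining $\Lambda\mu$ is the limit in probability of $Y_\varepsilon$ as $\varepsilon\downarrow0$.

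Direct calculation gives
$$g(tz,x)=g(z,tx)+i(1-t^2)\,w(x)\,\langle z,h(tx)\rangle . \tag{6}$$
Since $\int_0^\infty|h(tx)|\,dt/t=\pi/2$ and $|h|\le\frac12$, we have for all $x\in E$
$$\int_0^\infty(1+t^2)\,|h(tx)|\,p(t)\,dt\le\frac\pi2\,\sup_{t>0}tp(t)+\frac12\,m(2).$$
Therefore
$$b(\nu):=\int_E\int_0^\infty(1-t^2)\,h(tx)\,p(t)\,dt\;w(x)\,\nu(dx)$$
converges absolutely for every Lévy measure $\nu$. By (6) and Fubini's theorem, $Y_\varepsilon$ has the triplet (3) with $p$ replaced by $p1_{(\varepsilon,\infty)}$.

Suppose $\|K\nu\|<\infty$. Then (6) and the boundedness of $g(z,\cdot)/w$ give $\int_0^\infty|C_\mu(tz)|\,p(t)\,dt<\infty$. So the cumulant function of $Y_\varepsilon-Y_{\varepsilon'}$ tends to $0$ as $\varepsilon,\varepsilon'\downarrow0$. Hence $Y_\varepsilon$ converges in probability, and by dominated convergence the limit has triplet (3).

Conversely, suppose $Y_\varepsilon$ converges. Its Lévy measures increase to $K\nu$, and by (A) they converge vaguely to a Lévy measure. So $\|K\nu\|<\infty$. $\qquad\blacksquare$

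**The domains in the table.** By the Lemma and (2), $\Lambda^n\mu$ is defined exactly when $\|K^n\nu\|<\infty$. If $p$ is integrable, this always holds, by (1). This covers $\mathcal U$, $\Upsilon$ and $\mathcal G$.

For $\Phi$ and $\Psi$, put $v_n(r)=r^2$ for $0<r\le1$ and $v_n(r)=(1+\log r)^n$ for $r>1$. Write $\asymp$ for two-sided bounds with positive constants depending only on $n$. Then
$$\int_0^1v_n(tr)\,\frac{dt}t\asymp v_{n+1}(r),\qquad v_n(tr)\le t^{n+2}\,v_{n+1}(r)\quad(t\ge1).$$
The first relation follows by direct integration. The second holds because $v_n(r)/r^{n+2}$ is nonincreasing and $v_n\le v_{n+1}$.

Both kernels satisfy $p(t)\asymp1/t$ on $(0,1)$ and $p(t)\le e^{-t}$ on $[1,\infty)$. Hence $\int_0^\infty v_n(tr)\,p(t)\,dt\asymp v_{n+1}(r)$. Since $w(x)\asymp v_0(|x|)$, induction gives
$$\|K^n\nu\|\asymp\int v_n(|x|)\,\nu(dx).$$
This is finite exactly when $\int(\log^+|x|)^n\,\nu(dx)<\infty$. By the standard moment criterion [8, Theorem 25.3 and Proposition 25.4], that condition is equivalent to $\mu\in I_{\log^n}$.
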